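\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\jt}{\langle\tau\rangle}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Loss of derivatives by a complex cut-off]{Loss of derivatives in finite type by means of a complex cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates with loss of derivatives that Khanh, Pinton and Zampieri obtained for the system $\{\bar L,\bar z^kL\}$ and for its sum of squares on a rigid hypersurface of finite type in $\C^2$. It needs neither pseudoconvexity nor their additional hypothesis for the sum of squares.

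\smallskip\noindent
MSC: 35H10, 32W10, 32T25
\end{abstract}
\maketitle

\section{The loss for the system and for its sum of squares in $\R^3$}
\label{s1}

When real vector fields and their brackets span the tangent space, their sum of squares gains derivatives, by H\"ormander's theorem \cite{H67}. Kohn \cite{K05} showed that complex vector fields behave differently: the sum of squares may lose a prescribed number of derivatives and still be hypoelliptic. His examples belong to the following family. Let $g=g(z)$ be smooth and real near $0\in\C$, let the subscripts $1$ and $\bar1$ stand for $\di_z$ and $\di_{\bar z}$, and let $k\ge1$ be an integer. In $\C_z\times\R_t$ put
\[
L=\di_z-ig_1\di_t,\qquad \bar L=\di_{\bar z}+ig_{\bar1}\di_t,\qquad
\Box^k=L\bar L+\bar L|z|^{2k}L .
\]
The fields $L,\bar L$ define the CR structure of a rigid hypersurface of $\C^2$ with graphing function $g$. Since $[L,\bar L]=2ig_{1\bar1}\di_t$, they have \emph{type $2m$} at $0$ if and only if $g_{1\bar1}$ vanishes there to order exactly $2m-2$. Kohn treated $g=|z|^2$. Bove, Derridj, Kohn and Tartakoff \cite{BDKT06} treated functions $g$ modelled on $|z|^{2m}$; they found that $\Box^k$ loses $2l$ derivatives, where
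\[
l=\frac{k-1}{2m},
\]
and that this is optimal for the model. Khanh, Pinton and Zampieri \cite{KPZ12} then considered any $g$ of type $2m$ with $g_{1\bar1}\ge0$. The two statements below are their Theorems 1.1 and 1.2, with fewer hypotheses.

Throughout, $U=D\times\R$, where $D\subset\C$ is a small disc centered at $0$. The functions $\zeta,\zeta'\in C_c^\infty(U)$ satisfy $\zeta'\equiv1$ on $\supp\zeta$. We write $\no{\cdot}_s$ for the Sobolev norm, and $\no u_0$ is taken over $U$.

\begin{Thm}\label{t1}
If $\{L,\bar L\}$ has type $2m$ at $0$, then for all $s\in\R$ and $u\in C^\infty(U)$
\begin{equation}\label{e:system}
\no{\zeta u}_s\lesssim\no{\zeta'\bar Lu}_{s-\frac1{2m}}+\no{\zeta'\bar z^k\bar Lu}_{s+l}+\no{\zeta'\bar z^kLu}_{s+l}+\no u_0 .
\end{equation}
\end{Thm}

\begin{Thm}\label{t2}
If $\{L,\bar L\}$ has type $2m$ at $0$, then for all $s\in\R$ and $u\in C^\infty(U)$
\begin{equation}\label{e:square}
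\no{\zeta u}_s\lesssim\no{\zeta'\Box^ku}_{s+2l}+\no u_0 .
\end{equation}
\end{Thm}

In \cite{KPZ12}, \eqref{e:square} is obtained under the further conditions
\begin{equation}\label{e:extra}
|g_1|\lesssim|z|\,g_{1\bar1},\qquad |g_{1\bar1\bar1}|\lesssim|z|^{-1}g_{1\bar1},
\end{equation}
and it is asked whether they can be dropped. Theorem~\ref{t2} shows that they can. That paper also contains a nonlocal modification of $\Box^k$, designed to avoid \eqref{e:extra}, and variants in higher dimension; we do not treat these. The estimates yield regularity of distributions in the usual way.

\begin{Cor}\label{c1}
Assume type $2m$ at $0$, and let $V\subset U$ be open, $u\in\mathcal D'(V)$ and $s\ge0$. If $\bar Lu,\bar z^kLu\in H^{s+l}_{\rm loc}(V)$, or if $\Box^ku\in H^{s+2l}_{\rm loc}(V)$, then $u\in H^s_{\rm loc}(V)$.
\end{Cor}

\begin{Exa}
Write $z=x+iy$. The tube $g=x^{2m}$, $m\ge2$, violates the second condition in \eqref{e:extra}. The function $g=x^4-y^4$ has type $4$ and is not subharmonic. Both theorems apply to both examples.
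\end{Exa}

The proof rests on two observations. First, at frequency $\tau$ in $t$, the factor $z^k$ is an obstacle only in the disc $|z|\lesssim|\tau|^{-1/2m}$. In that disc $\tau g$ is bounded, so $\bar L$ is conjugate to $\di_{\bar z}$ by a bounded factor. This gives the exact loss (Lemma~\ref{l:disc}). It replaces the microlocal decomposition, the sharp subelliptic estimate, the square root of the Levi form and the interpolation lemma of \cite{KPZ12}.

Second, the difficulty with $\Box^k$ is that $\bar L\zeta$ does not carry the factor $z^k$. In \cite[\S5]{BDKT06} the resulting error is handled by estimating eight norms simultaneously, and \cite{KPZ12} imposes \eqref{e:extra} in order to adapt that argument. We use instead a complex cut-off $\psi$ with $\bar L\psi=O(|z|^k)$ and with values in a sector (Lemma~\ref{l:cut}). One integration by parts then suffices.

Several ingredients come from earlier work. The Hardy inequality \eqref{e:hardy} is in \cite[Lemma 2.6]{BDKT06} for $k=1$ and, in substance, in \cite{KPZ12} for all $k$. The idea of iterating a gain of regularity for $z^ku$ is also in \cite{KPZ12}, and the regularization in $t$ is in \cite{BDKT06}. Inequality \eqref{e:sub} is a special case of \cite{H67}; we include a proof by Kohn's multiplier method \cite{K79}, much as in \cite{HM88}. Christ \cite{Ch05} rescales at fixed frequency and separates small from large values of the variable in a one-dimensional model. The Taylor sum in Lemma~\ref{l:cut} is a truncated almost analytic extension (see \cite{MS75}). Correcting a localization by such sums is also the principle of the operator-valued constructions of Derridj and Tartakoff \cite{DT05,T06}. To our knowledge, the use of a sector-valued multiplier for this problem is new. For factors other than $\bar z^k$, treated by the method of \cite{KPZ12}, see Baracco and Zampieri \cite{BZ12}. For related operators that are not hypoelliptic, see \cite{Ch05,BMT13}.

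\section{Preliminaries}
\label{s2}

The Taylor polynomial of $g$ of degree $2m-1$ is harmonic, hence equal to $\Re p$ for a holomorphic polynomial $p$. The change of variable $t\mapsto t-\Im p(z)$ replaces $g$ by $g-\Re p$. So we may assume
\begin{equation}\label{e:g}
|g|\lesssim|z|^{2m},\qquad|\nabla g|\lesssim|z|^{2m-1}.
\end{equation}
We take $D$ of radius at most $1$, and so small that some derivative $\di_z^i\di_{\bar z}^jg_{1\bar1}$ with $i+j=2m-2$ has no zero in $\bar D$. We write $\alpha\prec\beta$ if $\alpha,\beta\in C_c^\infty(U)$ and $\beta\equiv1$ near $\supp\alpha$. Implicit constants depend only on $g$, $k$, the indices and the cut-offs. The $L^2$ norm is $\no\cdot$.

Let $(\xi,\tau)$ be dual to $(z,t)$, let $\jt=(1+\tau^2)^{1/2}$, and let $\Lambda^\sigma$ be the Fourier multiplier $\jt^\sigma$. It commutes with $L$, $\bar L$ and all functions of $z$. Put
\[
\no v_{a,b}=\no{\Lambda^bv}_a,\qquad\text{so that}\quad\no v_{a-j,b+j}\le\no v_{a,b}\quad\text{for }j\ge0.
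\]
We use three standard facts about $\alpha\in C_c^\infty(U)$. Multiplication by $\alpha$ is bounded in each of these norms. For all real $\sigma,b,c$,
\begin{align}
\no{[\Lambda^\sigma,\alpha]v}_{0,b}&\lesssim\no v_{0,b+\sigma-1},\label{e:comm}\\
\no{\alpha\Lambda^\sigma v}_{0,b}&\lesssim\no v_{0,c}\label{e:pseudo}
\end{align}
where in \eqref{e:pseudo} $v$ is supported in a fixed compact set disjoint from $\supp\alpha$. These two inequalities are the commutator bound and the pseudolocality of $\Lambda^\sigma$ on the line, applied for each $z$.

Our first lemma is the familiar partial hypoellipticity in $z$. It reduces the problem to derivatives in $t$.

\begin{Lem}\label{l:ell}
Let $(A,d)$ be $(\bar L,1)$ or $(\Box^k,2)$, and let $\alpha\prec\beta$. For $a,b\in\R$, $j\ge0$ and any distribution $u$,
\[
\no{\alpha u}_{a,b}\lesssim\no{\beta Au}_{a-d,b}+\no{\beta u}_{a-j,b+j}.
\]
\end{Lem}

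\begin{proof}
Let $A_0=\di_{\bar z}$ if $d=1$, and $A_0=\di_z\di_{\bar z}$ if $d=2$. Comparing symbols gives $\no v_{a,b}\lesssim\no{A_0v}_{a-d,b}+\no v_{a-1,b+1}$. Moreover $A=cA_0+B\di_t+B'$, where $c$ is $1$ or $1+|z|^{2k}$, and $B,B'$ have order at most $d-1$. Taking $v=\alpha u$ proves the case $j=1$. Iterate with intermediate cut-offs.
\end{proof}

Fourier transformation in $t$ turns $L$ and $\bar L$ into
\[
L_\tau=\di_z+\tau g_1,\qquad\bar L_\tau=\di_{\bar z}-\tau g_{\bar1}=-L_\tau^* .
\]
In the next two lemmas $f\in C_c^\infty(D)$, the norms are those of $L^2(\C)$, and the constants do not depend on $\tau\in\R$. We fix $\eps=2^{1-2m}$; note that $\eps\le\frac1{2m}$.

\begin{Lem}\label{l:hardy}
We have
\begin{align}
k\no{z^{k-1}f}&\le\no{z^kL_\tau f}+\no{z^k\bar L_\tau f},\label{e:hardy}\\
\jt^\eps\no f&\lesssim\no{L_\tau f}+\no{\bar L_\tau f}.\label{e:sub}
\end{align}
\end{Lem}

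\begin{proof}
We have $\di_z|f|^2=\bar f\,L_\tau f+f\,\overline{\bar L_\tau f}$, and $\di_{\bar z}|f|^2$ is the conjugate of this. So, if $\di$ is $\di_z$ or $\di_{\bar z}$ and $a$ is smooth,
\begin{equation}\label{e:parts}
\Big|\int(\di a)|f|^2\Big|\le\int|a||f|\big(|L_\tau f|+|\bar L_\tau f|\big).
\end{equation}
Take $a=z^k\bar z^{k-1}$, for which $\di_za=k|z|^{2k-2}$. Cauchy--Schwarz gives \eqref{e:hardy}.

Let $Q$ be the right side of \eqref{e:sub}. The case $k=1$ of \eqref{e:hardy} gives $\no f\le Q$. Since $[L_\tau,\bar L_\tau]=-2\tau g_{1\bar1}$,
\[
2|\tau|\no{g_{1\bar1}f}^2\le|(\bar L_\tau f,\bar L_\tau(g_{1\bar1}f))|+|(L_\tau f,L_\tau(g_{1\bar1}f))|\lesssim Q^2 .
\]
Thus $\no{g_{1\bar1}f}\lesssim\jt^{-1/2}Q$. For $b\in C^\infty(\bar D)$, \eqref{e:parts} with $a=b\,\overline{\di b}$ gives $\no{(\di b)f}^2\lesssim\no{bf}\,Q$. So each differentiation of $g_{1\bar1}$ halves the exponent of $\jt$. After $2m-2$ differentiations we reach a function without zeros in $\bar D$, and the exponent is $-\eps$.
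\end{proof}

The value of the loss comes from the following lemma, in which $\Delta$ is the Laplacian of $\C$.

\begin{Lem}\label{l:disc}
With $\mu=\jt^{1/2m}$,
\begin{equation}\label{e:disc}
\no f\lesssim\no{(\mu^2-\Delta)^{-1/2}\bar L_\tau f}+\mu^{k-1}\no{z^{k-1}f}.
\end{equation}
\end{Lem}

\begin{proof}
If $\varphi\in C_c^\infty(D)$, its unitary Fourier transform satisfies $|\hat\varphi|^2\le\no\varphi^2/4\pi$. Hence the region $|\xi|\le1$ carries at most a quarter of $\no{\hat\varphi}^2$, and therefore $\no\varphi\lesssim\no{\di_{\bar z}\varphi}_{H^{-1}}$.

Put $F(z)=f(z/\mu)$ and $h(z)=\tau g(z/\mu)$. Then
\[
G:=(\di_{\bar z}-h_{\bar1})F=\mu^{-1}(\bar L_\tau f)(\cdot/\mu).
\]
Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $0$. By \eqref{e:g}, $h$ is bounded in $C^1(D)$ uniformly in $\tau$. So multiplication by $\chi e^{-h}$ is uniformly bounded on $H^1(\C)$, and by duality on $H^{-1}(\C)$. Taking $\varphi=\chi e^{-h}F$, we find
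\[
\no{\chi F}\lesssim\no{\chi e^{-h}G+\chi_{\bar1}e^{-h}F}_{H^{-1}}\lesssim\no G_{H^{-1}}+\no{\chi_{\bar1}F}.
\]
As $|1-\chi|+|\chi_{\bar1}|\lesssim|z|^{k-1}$ on $\C$, it follows that $\no F\lesssim\no G_{H^{-1}}+\no{z^{k-1}F}$. Scaling back gives \eqref{e:disc}.
\end{proof}

We combine these two lemmas. For $v\in C_c^\infty(U)$ and $\sigma\in\R$ define
\[
M_\sigma(v)=\no v_{0,\sigma-l}+\no{z^kv}_{0,\sigma+\eps}.
\]
Then
\begin{equation}\label{e:basic}
M_\sigma(v)\lesssim\no{\bar Lv}_{-\frac1{2m},\sigma-l}+\no{z^kLv}_{0,\sigma}+\no{z^k\bar Lv}_{0,\sigma}.
\end{equation}
Indeed, let $f$ be the Fourier transform of $v$ in $t$ at frequency $\tau$. Divide \eqref{e:disc} by $\mu^{k-1}=\jt^l$, and apply \eqref{e:sub} to $z^kf$. By \eqref{e:hardy}, the sum of the two inequalities gives
\[
\jt^{-l}\no f+\jt^\eps\no{z^kf}\lesssim\jt^{-l}\no{(\mu^2-\Delta)^{-1/2}\bar L_\tau f}+\no{z^kL_\tau f}+\no{z^k\bar L_\tau f}.
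\]
Now use $(\mu^2+|\xi|^2)^{2m}\ge1+\tau^2+|\xi|^2$, multiply by $\jt^\sigma$, square, and integrate in $\tau$. In the norms $\no\cdot_{0,\sigma}$ the factors $z^k$ and $\bar z^k$ are interchangeable.

The last lemma is needed only for Theorem~\ref{t2}.

\begin{Lem}\label{l:cut}
If $\alpha\prec\beta$, there is a complex-valued $\psi\prec\beta$, with no zero on $\supp\alpha$, such that
\begin{equation}\label{e:psi}
\Re\psi^2\ge\tfrac12|\psi|^2,\qquad|\bar L\psi|\lesssim|z|^k .
\end{equation}
\end{Lem}

\begin{proof}
Choose nonnegative $\chi_0,\chi$ with $\alpha\prec\chi_0\prec\chi\prec\beta$, and put $\theta(t)=\chi_0(0,t)$. We expand $\theta^k$ formally at $t-ig$, a function which $\bar L$ annihilates:
\[
\Theta=\sum_{j=0}^{k-1}\frac{(-ig)^j}{j!}\,\di_t^j(\theta^k).
\]
The sum for $\bar L\Theta$ telescopes, and
\[
\bar L\Theta=ig_{\bar1}\frac{(-ig)^{k-1}}{(k-1)!}\,\di_t^k(\theta^k)=O(|z|^{2k-1}).
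\]
The $j$-th term of $\Theta$ is $O(|z|^{2j}\theta^{k-j})$. By Young's inequality there is $C>0$ such that $|\Theta-\theta^k|\le\frac12(\theta^k+C|z|^{2k})$. Set
\[
\psi=\chi\,(\Theta+C|z|^{2k}),\qquad\rho=\chi\,(\theta^k+C|z|^{2k}).
\]
Then $|\psi-\rho|\le\rho/2$, so $\psi$ takes values in the sector $|\arg|\le\pi/6$. This is the first inequality in \eqref{e:psi}. On $\supp\alpha$ we have $\chi=1$, and either $z\ne0$ or $\theta=1$. Hence $\rho>0$ and $\psi\ne0$ there. Finally, $\chi\equiv1$ near $\{0\}\times\supp\theta$, so the compact support of $\Theta\bar L\chi$ does not meet $\{z=0\}$. The other terms of $\bar L\psi$ are $O(|z|^{2k-1})$, and $2k-1\ge k$.
\end{proof}

\section{Proof of Theorem~\ref{t1}, Theorem~\ref{t2} and Corollary~\ref{c1}}
\label{s3}

Both theorems are trivial for $s\le0$, so let $s\ge0$. We may assume $\zeta\prec\zeta'$, because any cut-off supported in $\{\zeta'\ne0\}$ is a smooth multiple of $\zeta'$. Fix $N\ge0$. Let $R$ be the right side of \eqref{e:system} or of \eqref{e:square}, according to the theorem being proved, with $\no u_0$ replaced by the weaker term $\no{\zeta'u}_{0,-N}$. We shall prove
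\begin{equation}\label{e:goal}
\no{\zeta u}_s\lesssim R .
\end{equation}
It is enough to show that
\begin{equation}\label{e:step}
M_\sigma(\alpha u)\lesssim R+M_{\sigma-\eps}(\beta u)\qquad\text{whenever }\alpha\prec\beta\prec\zeta'\text{ and }\sigma\le s+l.
\end{equation}
Indeed, take $\zeta\prec\alpha_0\prec\dots\prec\alpha_n\prec\zeta'$ with $s+l-n\eps\le-N-\eps$. Applying \eqref{e:step} $n$ times, we get
\[
\no{\alpha_0u}_{0,s}\le M_{s+l}(\alpha_0u)\lesssim R+M_{-N-\eps}(\alpha_nu)\lesssim R.
\]
Lemma~\ref{l:ell} with $a=j=s$ and $b=0$ then gives \eqref{e:goal}.

\begin{proof}[Proof of Theorem~\ref{t1}]
Apply \eqref{e:basic} to $v=\alpha u$. Since $\sigma\le s+l$ and $s\ge0$, the terms in which the vector fields fall on $u$ are $\lesssim R$. Those in which they fall on $\alpha$ are bounded by a multiple of
\[
\no{\beta u}_{0,\sigma-l-\frac1{2m}}+\no{z^k\beta u}_{0,\sigma}\le M_{\sigma-\eps}(\beta u).
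\]
This is \eqref{e:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $\psi$ from Lemma~\ref{l:cut}, and put
\[
w=\Lambda^\sigma(\beta u),\qquad E^2=\no{\psi\bar Lw}^2+\no{\psi z^kLw}^2,\qquad K=\no{\bar\psi\,\Box^kw}_{0,l}+\no{z^kw}.
\]
By \eqref{e:basic} at level $0$ and the bound on $\bar L\psi$,
\begin{equation}\label{e:one}
M_0(\psi w)\lesssim\no{\bar L(\psi w)}+\no{z^kL(\psi w)}\lesssim E+K .
\end{equation}
Integration by parts gives
\begin{align*}
-(\bar\psi\,\Box^kw,\psi w)={}&\int\bar\psi^2\big(|\bar Lw|^2+|z^kLw|^2\big)\\
&+2\big(\bar\psi\bar Lw,(\bar L\psi)w\big)+2\big(\bar\psi z^kLw,(L\psi)z^kw\big).
\end{align*}
By \eqref{e:psi}, the real part of the integral is at least $E^2/2$, and the last two terms are $O(E\no{z^kw})$. The modulus of the left side is at most $K\no{\psi w}_{0,-l}$. With \eqref{e:one} we obtain $E^2\lesssim K(E+K)$. Hence $E\lesssim K$ and $M_0(\psi w)\lesssim K$.

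Next, $\Lambda^\sigma(\alpha u)=(\alpha/\psi)\psi w+[\Lambda^\sigma,\alpha]\beta u$, where $\alpha/\psi\in C_c^\infty(U)$. The commutator commutes with $z^k$. Therefore \eqref{e:comm} gives
\[
M_\sigma(\alpha u)\lesssim M_0(\psi w)+M_{\sigma-1}(\beta u)\lesssim K+M_{\sigma-1}(\beta u).
\]

It remains to bound $K$. Its second term is at most $M_{\sigma-\eps}(\beta u)$. For the first, write
\[
\Box^kw=\Lambda^\sigma\beta\,\Box^ku+\Lambda^\sigma[\Box^k,\beta]u,
\]
and choose $\beta\prec\beta'\prec\zeta'$. The operator $[\Box^k,\beta]$ has order one, and its coefficients vanish near $\supp\psi$. So \eqref{e:pseudo} gives
\[
\no{\bar\psi\,\Box^kw}_{0,l}\lesssim\no{\beta\,\Box^ku}_{0,\sigma+l}+\no{\beta'u}_{1,-N-1}.
\]
The first term on the right is $\lesssim R$ because $\sigma+l\le s+2l$. So is the second, by Lemma~\ref{l:ell} with $a=j=1$ and $b=-N-1$. This proves \eqref{e:step}.
\end{proof}

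\begin{proof}[Proof of Corollary~\ref{c1}]
Let $(A,d)$ be $(\bar L,1)$ in the first case and $(\Box^k,2)$ in the second, so that $Au\in H^{s+dl}_{\rm loc}$. After shrinking $V$, we have $u\in H^{-N}_{\rm loc}(V)$ for some $N\ge0$. By Lemma~\ref{l:ell} with $j=a+N$, the norm $\no{\alpha u}_{a,-N-a}$ is finite for all $\alpha\in C_c^\infty(V)$ and $0\le a\le s+dl+d$.

Let $u_\delta$ be a mollification of $u$ in $t$ alone. The largest value of $a$ shows that $u_\delta\in H^{s+dl+d}_{\rm loc}$, so \eqref{e:goal} holds for $u_\delta$ by density. The mollifier commutes with $L$, $\bar L$ and functions of $z$. Together with the case $a=0$, this shows that the right side of \eqref{e:goal} stays bounded as $\delta\to0$. Hence $\zeta u\in H^s$ for every $\zeta\in C_c^\infty(V)$.
\end{proof}

\end{document}
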